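\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\add}{\on{add}}
\newcommand{\rad}{\on{rad}}
\newcommand{\thick}{\on{thick}}
\newcommand{\gldim}{\on{gl.dim}}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Tensor products preserve completeness]
{A short proof that tensor products preserve $n$-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasquali proved that, over a perfect field, the tensor product of an acyclic
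$n$-complete algebra and an acyclic $m$-complete algebra is $(n+m)$-complete
and acyclic. We give a short proof, which uses no higher almost split
sequences and shows that completeness is preserved without any acyclicity
assumption. It rests on a criterion: an algebra of global dimension at most
$d$ is $d$-complete if and only if it is $\tau_d$-finite and satisfies the
last of Iyama's three axioms. The criterion passes to tensor products by the
K\"unneth formula.
\end{abstract}

\maketitle

\section{Introduction}

Iyama's higher Auslander-Reiten theory \cite{Iya07} studies an algebra through
$d$-cluster tilting subcategories, on which a functor $\tau_d$ takes over the
role of the Auslander-Reiten translation. The algebras of global dimension at
most $d$ with a $d$-cluster tilting module are called $d$-representation
finite. For $d=1$ they are the hereditary algebras of finite type.

This class is easily lost under natural constructions, such as passing to the
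higher Auslander algebra. Iyama \cite{Iya11} therefore introduced the larger
class of $d$-complete algebras, and proved that the higher Auslander algebra
of a $d$-complete algebra is $(d+1)$-complete. The definition has three
axioms. The first asks for a certain module $T$ to be tilting, the second asks
for the $\tau_d$-orbits of the injectives to form a $d$-cluster tilting
subcategory of $T^\perp$, and the third is a vanishing condition on extensions.

Tensor products over a perfect field behave in a similar way. Herschend and
Iyama \cite{HI11} showed that the tensor product of an $n$- and an
$m$-representation finite algebra is $(n+m)$-representation finite when both
are $l$-homogeneous for the same $l$, and that this can fail otherwise.
Pasquali \cite{Pas19} proved that the tensor product of an $n$- and an
$m$-complete algebra is $(n+m)$-complete, provided that both are acyclic. His
proof writes higher almost split sequences as mapping cones, tensors them as
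in \cite{Pas17}, and constructs source sequences for the injectives. It then
obtains the first axiom by induction along the order given by acyclicity, and
the second from \cite[Theorem 2.2(b)]{Iya11}. Related constructions on tensor
products appear in \cite{Lu22} and \cite{LL23}, but we know of no other proof
of the theorem. Acyclicity is a real restriction, since Tomonaga \cite{Tom25}
has found a $2$-representation finite algebra with an oriented cycle.

In this paper we prove Pasquali's theorem without any of these steps, and
without assuming acyclicity. We show that the first two axioms follow from the
third as soon as $\tau_d$ is nilpotent. Thus $d$-completeness can be read off
the orbits of the injective modules under the shifted Serre functor $\nu_d$,
and these orbits are simply tensored when the algebras are. Iyama remarks in
\cite[Section 1.1]{Iya11} that a characterisation of $d$-complete algebras
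would be of interest, and this provides one.

The proof of the criterion has two steps. To see that $T$ is tilting, we reach
it from $D\Lambda$ through the chain of modules used in
\cite[Section 5]{Pas19}. Serre duality shows that each member of the chain has
a triangular endomorphism algebra, and this alone makes the next member
generate the derived category. For the second axiom, we apply $\nu_d^{-1}$ to
a module orthogonal to the orbits until it becomes injective. Moving objects
along $\nu_d$-orbits is a familiar device from \cite{Iya11} and \cite{HI11}.
The argument needs only Serre duality, the derived equivalence given by a
tilting module, and elementary homological algebra.

Section 2 fixes notation and Section 3 states the results. Section 4 contains
the auxiliary lemmas, Section 5 the proofs, and Section 6 two examples.

\section{Notation and conventions}

Algebras are nonzero and finite dimensional over a field $k$, modules are
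finitely generated right modules, $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$. The
integers $d,n,m$ are positive. We write $\Db(\Lambda)$ for the bounded derived
category of $\on{mod}\Lambda$, and say that a complex \emph{is a module} if
its cohomology is concentrated in degree $0$. We denote by $\add X$ the
category of summands of finite sums of copies of $X$, and by $\thick X$ the
smallest triangulated subcategory containing $X$ and closed under summands.

In the rest of this section, $\gldim\Lambda\leq d$. The derived Nakayama
functor $\nu=-\otimes^{\mathbf L}_\Lambda D\Lambda$ is an autoequivalence of
$\Db(\Lambda)$, and there is a functorial isomorphism
$\Hom(X,\nu Y)\cong D\Hom(Y,X)$, called Serre duality (see \cite{Hap88},
\cite{BK89}). This formula determines $\nu Y$, so $k$-linear equivalences of
derived categories commute with $\nu$. Put $\nu_d=\nu[-d]$. For modules $X,Y$
we obtain
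\begin{gather}
  \Hom(X,\nu_dY[i])\cong D\Ext^{d-i}(Y,X),\label{eq:serre}\\
  H^i(\nu_dX)\cong D\Ext^{d-i}(X,\Lambda),\qquad
  H^i(\nu_d^{-1}X)\cong\Ext^{d+i}(D\Lambda,X).\label{eq:cohom}
\end{gather}
The \emph{higher Auslander-Reiten translation} is
$\tau_d=D\Ext^d(-,\Lambda)\cong H^0(\nu_d-)$. Since $\Ext^{d+1}=0$, the
functor $\tau_d$ is left exact and $\Ext^d(X,-)$ is right exact. The latter
gives
\begin{equation}\label{eq:pd}
  \tau_dX=0\quad\Longrightarrow\quad\Ext^d(X,-)=0.
\end{equation}

A module $T$ is \emph{tilting} if $\Ext^i(T,T)=0$ for all $i>0$ and
$\thick T=\Db(\Lambda)$. It is standard that, given the first condition, the
second holds if and only if $\Lambda$ has a finite coresolution by modules in
$\add T$. We write $T^\perp$ for the category of modules $X$ with
$\Ext^i(T,X)=0$ for all $i>0$. We use the basic theorem of tilting theory in
the following form.

\begin{thm}[\cite{Hap88}, \cite{CPS86}, \cite{Miy86}]\label{thm:happel}
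  Let $T$ be a tilting module over an algebra $\Lambda$ of finite global
  dimension. Then $\Gamma=\End(T)$ has finite global dimension, and
  $\mathbf R\!\Hom(T,-)\colon\Db(\Lambda)\to\Db(\Gamma)$ is a triangle
  equivalence.
\end{thm}

Comparing Grothendieck groups shows that $\add T$ has as many indecomposables
as $\add D\Lambda$, up to isomorphism.

Let $\cM=\add\{\tau_d^rD\Lambda\mid r\geq0\}$ and
$\cP=\{X\in\cM\mid\tau_dX=0\}$, and let $\cM_P$ consist of the modules in
$\cM$ with no nonzero summand in $\cP$.

\begin{defin}[{\cite[Definition 1.11]{Iya11}}]
  An algebra $\Lambda$ with $\gldim\Lambda\leq d$ is \emph{$d$-complete} if:
  \begin{enumerate}
    \item[$(A_d)$] $\cP=\add T$ for a tilting module $T$;
    \item[$(B_d)$] $\cM$ is a $d$-cluster tilting subcategory of $T^\perp$,
      that is, it is functorially finite and
      \begin{align*}
        \cM&=\{X\in T^\perp\mid\Ext^i(\cM,X)=0\text{ for }0<i<d\}\\
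           &=\{X\in T^\perp\mid\Ext^i(X,\cM)=0\text{ for }0<i<d\};
      \end{align*}
    \item[$(C_d)$] $\Ext^i(\cM_P,\Lambda)=0$ for $0<i<d$.
  \end{enumerate}
\end{defin}

Our criterion is phrased in terms of the following notion.

\begin{defin}
  A module $X$ \emph{has $\nu_d$-length $l$}, for an integer $l\geq1$, if
  $X,\nu_dX,\dots,\nu_d^{l-1}X$ are modules and $\tau_d(\nu_d^{l-1}X)=0$. It
  has \emph{finite $\nu_d$-length} if this holds for some $l$.
\end{defin}

In this case $\tau_d^rX\cong\nu_d^rX$ for $0\leq r<l$, and $\tau_d^lX=0$. In
particular $l$ is unique if $X\neq0$. Direct summands of $X$ also have
$\nu_d$-length $l$. We call $\Lambda$ \emph{$l$-homogeneous} if $D\Lambda$ has
$\nu_d$-length $l$. For $d$-representation finite algebras this is the notion
introduced in \cite{HI11}.

\begin{defin}[\cite{Pas19}]
  An algebra is \emph{acyclic} if there are no indecomposable projective
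  modules $R_0,\dots,R_t$ with $t\geq1$, $R_t=R_0$ and
  $\rad(R_j,R_{j+1})\neq0$ for $0\leq j<t$. Here $\rad$ is the radical of the
  module category.
\end{defin}

\section{Main result}

\begin{thm}\label{thm:main}
  Let $k$ be perfect, let $A$ be $n$-complete and let $B$ be $m$-complete.
  Then $A\otimes B$ is $(n+m)$-complete. If $A$ and $B$ are acyclic, then so
  is $A\otimes B$.
\end{thm}

For acyclic $A$ and $B$ this is \cite[Theorem 3.1]{Pas19}. We deduce it from
the following criterion, which holds over any field.

\begin{thm}\label{thm:crit}
  If $\gldim\Lambda\leq d$, then the following are equivalent:
  \begin{enumerate}
    \item $\Lambda$ is $d$-complete.
    \item $(C_d)$ holds, and $\tau_d^lD\Lambda=0$ for some $l$.
    \item Every indecomposable injective module has finite $\nu_d$-length.
  \end{enumerate}
\end{thm}

As in \cite[Corollary 3.2]{Pas19}, but now for algebras which may have cycles,
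we recover the homogeneity condition of Herschend and Iyama \cite{HI11}.

\begin{cor}\label{cor:homog}
  Let $k$ be perfect, let $A$ be $n$-representation finite and let $B$ be
  $m$-representation finite. Then $A\otimes B$ is $(n+m)$-representation
  finite if and only if $A$ and $B$ are $l$-homogeneous for a common $l$. In
  that case $A\otimes B$ is $l$-homogeneous too.
\end{cor}

\section{Preparation}

\subsection{$d$-complete algebras}

Let $\gldim\Lambda\leq d$. The two lemmas below are essentially
\cite[Lemma 4.4(a)]{HI11} and \cite[Proposition 1.12]{Iya11}. We include their
proofs.

\begin{lemma}\label{lem:module}
  Let $X$ be an indecomposable module.
  \begin{enumerate}
    \item If $\Ext^i(X,\Lambda)=0$ for $0<i<d$ and $\tau_dX\neq0$, then
      $\nu_dX$ is a module.
    \item If $\Ext^i(D\Lambda,X)=0$ for $0<i<d$ and $X$ is not injective, then
      $\nu_d^{-1}X$ is a module.
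  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Z$ be the complex in question. It is indecomposable, and by
  \eqref{eq:cohom} its cohomology lies in two degrees $j$ and $j+d$, one of
  which is $0$. Its truncation triangle splits because
  $\Ext^{d+1}(H^{j+d}Z,H^jZ)=0$. So $Z$ has cohomology in a single degree, and
  it suffices to show that $H^0Z\neq0$. In (1) this is assumed. In (2), let
  $t>0$ be the injective dimension of $X$. Some module $Y$ has
  $\Ext^t(Y,X)\neq0$, and embedding $Y$ in an injective gives
  $\Ext^t(D\Lambda,X)\neq0$. Hence $t=d$ and $H^0Z\neq0$.
\end{proof}

\begin{lemma}\label{lem:easy}
  The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of
  Theorem~\ref{thm:crit} hold.
\end{lemma}

\begin{proof}
  Assume $(C_d)$, and let $I$ be an indecomposable injective. By
  Lemma~\ref{lem:module}(1) and induction on $r$, every nonzero $\tau_d^rI$ is
  isomorphic to $\nu_d^rI$, and so is indecomposable. This gives
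  $(2)\Rightarrow(3)$. It also shows that each indecomposable of $\cP$ is the
  last nonzero term of one of the sequences $(\tau_d^rI)_{r\geq0}$. If $(A_d)$
  holds, then $\cP$ has as many indecomposables as there are sequences, so
  every sequence terminates. This gives $(1)\Rightarrow(2)$.
\end{proof}

\subsection{Tilting modules}

The next lemma replaces the assumption of acyclicity. It is an elementary case
of the mutation of a semiorthogonal decomposition by the Serre functor, due to
Bondal and Kapranov \cite{BK89}. See also \cite{Lad11} for triangular matrix
rings.

\begin{lemma}\label{lem:mutate}
  Let $\Lambda$ have finite global dimension, and let $U\oplus V$ be a tilting
  module with $\Hom(V,U)=0$. Then $\thick(U\oplus\nu V)=\Db(\Lambda)$.
\end{lemma}

\begin{proof}
  The equivalence of Theorem~\ref{thm:happel} commutes with $\nu$, so we may
  replace $\Lambda$ by $\Gamma=\End(U\oplus V)$. Then $U=e\Gamma$, $V=f\Gamma$
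  and $\nu V=D(\Gamma f)$, where $e$ and $f=1-e$ are idempotents with
  $e\Gamma f=0$.

  A module killed by $f$ is a quotient of a sum of copies of $e\Gamma$, and
  the kernel is again killed by $f$. As $\gldim\Gamma$ is finite, such a
  module has a finite resolution in $\add U$. Dually, a module killed by $e$
  has a finite coresolution in $\add\nu V$. Now let $X$ be any module. Since
  $e\Gamma f=0$, the subspace $Xe$ is a submodule. It is killed by $f$, and
  $X/Xe$ is killed by $e$. Hence $X\in\thick(U\oplus\nu V)$.
\end{proof}

\subsection{Tensor products}

Recall that over a perfect field the tensor product of two semisimple algebras
is semisimple. This is our only use of perfectness.

\begin{lemma}\label{lem:tensor}
  Let $k$ be perfect, $\gldim A\leq n$ and $\gldim B\leq m$. Then
  $\gldim(A\otimes B)\leq n+m$. If an $A$-module $X$ has $\nu_n$-length $l$
  and a $B$-module $Y$ has $\nu_m$-length $l'$, then $X\otimes Y$ has
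  $\nu_{n+m}$-length $\min(l,l')$.
\end{lemma}

\begin{proof}
  By the K\"unneth formula, a tensor product of projective resolutions is a
  projective resolution. So $(A/\rad A)\otimes(B/\rad B)$ has projective
  dimension at most $n+m$. It is a semisimple quotient of $A\otimes B$ by a
  nilpotent ideal, so every simple module is a summand of it. This proves the
  first claim.

  Applying the Nakayama functor to a tensor product of projective resolutions,
  and using $D(A\otimes B)\cong DA\otimes DB$, we get
  \[
    \nu_{n+m}(M\otimes N)\cong\nu_nM\otimes\nu_mN
  \]
  for all modules $M,N$. Neither factor has cohomology in negative degrees, so
  taking $H^0$ gives $\tau_{n+m}(M\otimes N)\cong\tau_nM\otimes\tau_mN$. Hence
  $\nu_{n+m}^r(X\otimes Y)\cong\nu_n^rX\otimes\nu_m^rY$ is a module for
  $0\leq r<\min(l,l')$, and $\tau_{n+m}$ kills the last of these modules.
\end{proof}

\subsection{Acyclicity}

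The following statement, which also appears in \cite[Section 4.4]{Pas19}, is
needed only for the last sentence of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:acyclic}
  If $k$ is perfect and $A,B$ are acyclic, then $A\otimes B$ is acyclic.
\end{lemma}

\begin{proof}
  Suppose that $R_0,\dots,R_t=R_0$ is a cycle over $A\otimes B$. Choose
  indecomposable projectives $P_j$ over $A$ and $Q_j$ over $B$ such that $R_j$
  is a summand of $P_j\otimes Q_j$, with $P_t=P_0$ and $Q_t=Q_0$. Then
  $\Hom(P_j,P_{j+1})\otimes\Hom(Q_j,Q_{j+1})\neq0$ for all $j<t$. Maps between
  non-isomorphic indecomposables are radical, so acyclicity forces
  $P_j\cong P_0$ and $Q_j\cong Q_0$ for all $j$. It also forces $\End(P_0)$
  and $\End(Q_0)$ to have zero radical. Thus $\End(P_0\otimes Q_0)$ is
  semisimple, which contradicts $\rad(R_0,R_1)\neq0$.
\end{proof}

\section{Proof of main result}

We first prove the implication $(3)\Rightarrow(1)$ of Theorem~\ref{thm:crit}.
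So assume that $\gldim\Lambda\leq d$ and that each indecomposable injective
$I$ has finite $\nu_d$-length $l_I$. The indecomposables of $\cM$ are then the
modules $\nu_d^rI$ with $0\leq r<l_I$, and $\cP=\add T$ for
\[
  T=\bigoplus_I\nu_d^{l_I-1}I.
\]
In particular $\nu_d\cM_P\subseteq\cM$, and every non-injective indecomposable
of $\cM$ lies in $\nu_d\cM_P$. Since $\nu_d\cM_P$ consists of modules,
condition $(C_d)$ follows from \eqref{eq:cohom}.

The rigidity of $\cM$ in the next lemma is known from
\cite[Proposition 2.5(a)]{Iya11}.

\begin{lemma}\label{lem:rigid}
  Let $I,J$ be indecomposable injectives, and let $X=\nu_d^rI$ and
  $Y=\nu_d^sJ$ with $0\leq r<l_I$ and $0\leq s<l_J$.
  \begin{enumerate}
    \item If $r\geq s$, then $\Ext^i(X,Y)=0$ for all $i>0$.
    \item $\Ext^i(\cM,\cM)=0$ for $0<i<d$, and $\cM\subseteq T^\perp$.
    \item $\Hom(\cM_P,T)=0$.
  \end{enumerate}
\end{lemma}

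\begin{proof}
  (1) We have $\Ext^i(X,Y)\cong\Ext^i(\nu_d^{r-s}I,J)=0$, since
  $\nu_d^{r-s}I$ is a module and $J$ is injective.

  (2) Let $0<i<d$. If $r\geq s$, then $\Ext^i(X,Y)=0$ by (1). If $r<s$, then
  $\Ext^i(X,Y)\cong D\Ext^{d-i}(\nu_d^{s-1}J,X)$ by \eqref{eq:serre}, and this
  vanishes by (1). The second claim follows because $\Ext^d(T,-)=0$ by
  \eqref{eq:pd}.

  (3) For $M\in\cM_P$ we have $D\Hom(M,T)\cong\Ext^d(T,\nu_dM)=0$ by
  \eqref{eq:serre} and \eqref{eq:pd}.
\end{proof}

We can now check $(A_d)$.

\begin{prop}\label{prop:A}
  The module $T$ is tilting.
\end{prop}

\begin{proof}
  For $r\geq0$ put $T_r=\bigoplus_I\nu_d^{\min(r,\,l_I-1)}I$. Write
  $T_r=U\oplus V$, where $U$ collects the summands with $l_I-1\leq r$ and $V$
  collects the others. Then
  \[
    U\in\add T,\qquad V\in\cM_P,\qquad T_{r+1}=U\oplus\nu_dV.
  \]
  For $i>0$ we have $\Ext^i(U,T_r)=0$ by Lemma~\ref{lem:rigid}(2), and
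  $\Ext^i(V,T_r)=0$ by Lemma~\ref{lem:rigid}(1), since all summands of $V$
  have the largest exponent $r$. So no $T_r$ has self-extensions. Moreover
  $\Hom(V,U)=0$ by Lemma~\ref{lem:rigid}(3). Therefore, by
  Lemma~\ref{lem:mutate}, if $T_r$ is tilting then so is $T_{r+1}$. Finally,
  $T_0$ is tilting since $\add T_0=\add D\Lambda$, and $T_r=T$ for large $r$.
\end{proof}

For $(B_d)$ we need one more lemma. It expresses the fact that $T$ is
$d$-tilting; compare \cite[Section 2]{Tom25}.

\begin{lemma}\label{lem:stable}
  If $X\in T^\perp$, then $\Hom(T,\nu_d^{-1}X[i])=0$ for all $i>0$.
\end{lemma}

\begin{proof}
  First let $X$ be an indecomposable of $\cM$. If $X$ is not injective, then
  $\nu_d^{-1}X\in\cM\subseteq T^\perp$. If $X$ is injective, then
  $\nu_d^{-1}X=P[d]$ for a projective $P$, and $\Ext^{d+i}(T,P)=0$. So the
  claim holds on $\cM$, and in particular on $\add T$.

  If the stated vanishing holds for two complexes, then it holds for the cone
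  of any morphism between them. Now the equivalence of
  Theorem~\ref{thm:happel} sends $X\in T^\perp$ to a module over $\End(T)$,
  and this module has a finite projective resolution. Hence $X$ is obtained
  from objects of $\add T$ by taking finitely many cones.
\end{proof}

\begin{prop}\label{prop:B}
  The category $\cM$ is $d$-cluster tilting in $T^\perp$.
\end{prop}

\begin{proof}
  As $\cM$ has finitely many indecomposables, it is functorially finite. For
  $X\in T^\perp$, with $i$ ranging over $0<i<d$, we have
  \begin{align*}
    \Ext^i(\cM,X)=0&\iff\Ext^i(\cM_P,X)=0\\
    &\iff\Ext^i(X,\nu_d\cM_P)=0\iff\Ext^i(X,\cM)=0.
  \end{align*}
  The first equivalence holds since $\cP=\add T$, the second is
  \eqref{eq:serre}, and the third holds since the indecomposables of $\cM$
  outside $\nu_d\cM_P$ are injective. So the two categories on the right of
  $(B_d)$ are equal. Call this category $\cC$. By Lemma~\ref{lem:rigid}(2), it
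  contains $\cM$.

  Conversely, let $X\in\cC$ be indecomposable and not injective. By
  Lemma~\ref{lem:module}(2), $Y=\nu_d^{-1}X$ is an indecomposable module, and
  by Lemma~\ref{lem:stable} it lies in $T^\perp$. For $M\in\cM_P$ and $0<i<d$
  we have $\Ext^i(M,Y)\cong\Ext^i(\nu_dM,X)=0$. Thus $Y\in\cC$, and
  $X\cong\tau_dY$.

  Put $l=\max_Il_I$. Iterating, we find that an indecomposable of $\cC$ is
  either $\tau_d^rI$ for an injective $I$ and some $r<l$, or $\tau_d^lY$ for
  some module $Y$. The second case cannot occur, because $\tau_d^l$ is left
  exact and kills the injectives, and so is zero. Hence $\cC=\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
  Lemma~\ref{lem:easy} gives $(1)\Rightarrow(2)\Rightarrow(3)$. Assuming (3),
  we obtained $(C_d)$ at the start of this section, $(A_d)$ in
  Proposition~\ref{prop:A}, and $(B_d)$ in Proposition~\ref{prop:B}.
\end{proof}

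\begin{proof}[Proof of Theorem \ref{thm:main}]
  Every indecomposable injective over $A\otimes B$ is a summand of
  $I\otimes J$, for indecomposable injectives $I$ over $A$ and $J$ over $B$.
  By Theorem~\ref{thm:crit}, $I$ has finite $\nu_n$-length and $J$ has finite
  $\nu_m$-length. By Lemma~\ref{lem:tensor}, $\gldim(A\otimes B)\leq n+m$ and
  the summands of $I\otimes J$ have finite $\nu_{n+m}$-length. So $A\otimes B$
  is $(n+m)$-complete by Theorem~\ref{thm:crit}. The last assertion is
  Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homog}]
  By \cite[Proposition 1.13(b)]{Iya11}, an algebra $\Lambda$ is
  $d$-representation finite if and only if it is $d$-complete with
  $\cP=\add\Lambda$. Since $T$ is tilting, the last condition just says that
  $T$ is projective. By Theorem~\ref{thm:main} and Lemma~\ref{lem:tensor},
  $A\otimes B$ is $(n+m)$-complete, and its category $\cP$ is additively
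  generated by the modules
  \[
    \tau_n^{l-1}I\otimes\tau_m^{l-1}J,\qquad l=\min(l_I,l_J),
  \]
  where $I$ and $J$ run through the indecomposable injectives over $A$ and
  $B$. If $l_I=l_J$, then both factors are projective, and so is the product.
  If, say, $l_I<l_J$, then $\tau_m^{l-1}J$ is not projective, so the product
  is not even projective as a $B$-module. Thus $T$ is projective exactly when
  $l_I=l_J$ for all $I$ and $J$. In that case $DA\otimes DB$ has this common
  length by Lemma~\ref{lem:tensor}.
\end{proof}

\section{Examples}

We begin with the commutative square, which is also treated in
\cite[Section 6]{Pas19}. Let $A=B$ be the path algebra of $1\leftarrow2$. Its
indecomposable modules are a simple projective $P$, a projective-injective $E$
and a simple injective $I$. Here $E$ has $\nu_1$-length $1$, while $I$ has
$\nu_1$-length $2$ and $\nu_1I=P$. So $I\otimes I$ has $\nu_2$-length $2$, and
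the other three indecomposable injectives of $A\otimes B$ have $\nu_2$-length
$1$. Hence $A\otimes B$ is $2$-complete, with
\[
  T=(E\otimes E)\oplus(E\otimes I)\oplus(I\otimes E)\oplus(P\otimes P),
  \qquad\cM=\add\bigl(T\oplus(I\otimes I)\bigr).
\]

Our second example has an oriented cycle. Let $A$ be given by the quiver
\[
  1\xrightarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }3\xrightarrow{\ \gamma\ }4
  \underset{\varepsilon}{\overset{\delta}{\rightleftarrows}}5
\]
with relations $\alpha\beta=\beta\gamma=\delta\varepsilon=0$, where paths are
composed from left to right. Write $S_i$, $P_i$ and $I_i$ for the simple,
projective and injective modules at the vertex $i$. The radicals of
$P_1,\dots,P_5$ are $S_2,S_3,P_4,S_5,P_4$, so $S_1,\dots,S_5$ have projective
dimensions $3,2,1,2,1$. Thus $\gldim A=3$, and $\tau_3$ kills every module
which does not have $S_1$ as a composition factor. This applies to $I_3$, $I_4$
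and $I_5$, and $\tau_3$ also kills $I_2\cong P_1$.

It remains to consider $I_1=S_1$. Applying $\Hom(-,A)$ to its minimal
projective resolution gives the complex
\[
  0\to Ae_1\xrightarrow{\ \cdot\alpha\ }Ae_2\xrightarrow{\ \cdot\beta\ }Ae_3
  \xrightarrow{\ \cdot\gamma\ }Ae_4\to0.
\]
It is exact except at $Ae_4$, where the cokernel has basis $e_4,\varepsilon$.
So $K=\nu_3I_1$ is a module with composition factors $S_4$ and $S_5$, and
$I_1$ has $\nu_3$-length $2$. By Theorem~\ref{thm:crit}, $A$ is $3$-complete.
Over a perfect field, Theorem~\ref{thm:main} now shows that $A\otimes A$ is
$6$-complete, with $\cM=\add\bigl(D(A\otimes A)\oplus(K\otimes K)\bigr)$. Since
$A$ is not acyclic, this case is not covered by \cite{Pas19}.

\begin{thebibliography}{CPS86}

\bibitem[BK89]{BK89}
A.~I. Bondal and M.~M. Kapranov.
\newblock Representable functors, Serre functors, and mutations.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 53(6):1183--1205, 1989.

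\bibitem[CPS86]{CPS86}
E.~Cline, B.~Parshall, and L.~Scott.
\newblock Derived categories and Morita theory.
\newblock {\em J. Algebra}, 104(2):397--409, 1986.

\bibitem[Hap88]{Hap88}
D.~Happel.
\newblock {\em Triangulated categories in the representation theory of
  finite-dimensional algebras}.
\newblock London Math. Soc. Lecture Note Ser. 119. Cambridge University Press,
  1988.

\bibitem[HI11]{HI11}
M.~Herschend and O.~Iyama.
\newblock $n$-representation-finite algebras and twisted fractionally
  Calabi-Yau algebras.
\newblock {\em Bull. Lond. Math. Soc.}, 43(3):449--466, 2011.

\bibitem[Iya07]{Iya07}
O.~Iyama.
\newblock Higher-dimensional Auslander-Reiten theory on maximal orthogonal
  subcategories.
\newblock {\em Adv. Math.}, 210(1):22--50, 2007.

\bibitem[Iya11]{Iya11}
O.~Iyama.
\newblock Cluster tilting for higher Auslander algebras.
\newblock {\em Adv. Math.}, 226(1):1--61, 2011.

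\bibitem[Lad11]{Lad11}
S.~Ladkani.
\newblock Derived equivalences of triangular matrix rings arising from
  extensions of tilting modules.
\newblock {\em Algebr. Represent. Theory}, 14(1):57--74, 2011.

\bibitem[LL23]{LL23}
X.~Lu and D.~Luo.
\newblock Tensor products of higher almost split sequences in subcategories.
\newblock {\em Czechoslovak Math. J.}, 73(4):1151--1174, 2023.

\bibitem[Lu22]{Lu22}
X.~Lu.
\newblock Tensor products of higher APR tilting modules.
\newblock arXiv:2211.04962, 2022.

\bibitem[Miy86]{Miy86}
Y.~Miyashita.
\newblock Tilting modules of finite projective dimension.
\newblock {\em Math. Z.}, 193(1):113--146, 1986.

\bibitem[Pas17]{Pas17}
A.~Pasquali.
\newblock Tensor products of higher almost split sequences.
\newblock {\em J. Pure Appl. Algebra}, 221(3):645--665, 2017.

\bibitem[Pas19]{Pas19}
A.~Pasquali.
\newblock Tensor products of $n$-complete algebras.
\newblock {\em J. Pure Appl. Algebra}, 223(8):3537--3553, 2019.
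\newblock Numbering refers to arXiv:1701.03325.

\bibitem[Tom25]{Tom25}
R.~Tomonaga.
\newblock On silting mutations preserving global dimension.
\newblock arXiv:2510.26206, 2025, revised version.

\end{thebibliography}

\end{document}
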